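# The Diagonal Distribution for Invariant Measures on the Loop Space of a Unitary Type Symmetric Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U/K$ be a simply connected compact symmetric space, and let $\mu$ be a probability measure on the formal completion of its loop space which is invariant under polynomial loops in $U$. We compute the Fourier transform of the diagonal distribution of $\mu$. On each component of the top stratum it is the reciprocal of a product of sines. This is the loop space extension, conjectured by Pickrell, of his formula for $U/K$. The proof rests on rank one functional equations which link integrals over all the Birkhoff strata. In the group case we deduce that the invariant measure is unique.

## §0. Introduction.

Let $U$ be a simply connected compact Lie group, $\Theta$ an involution with fixed group $K$, and $G$ the complexification of $U$. Fix a $\Theta$-stable triangular decomposition $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ such that $\mathfrak t_0=\mathfrak h\cap\mathfrak k$ is maximal abelian in $\mathfrak k$. A generic point in the image of the Cartan embedding $\phi(uK)=uu^{-\Theta}$ factors as
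$$x=l\,\mathbf w\,m\,a_\phi\,l^{*\Theta}.\tag{0.1}$$
Here $l\in N^-$, $a_\phi\in\exp(i\mathfrak t_0)$, and $\mathbf wm$ is unitary and diagonal, with $\mathbf w$ running through a finite set which labels the components of the generic set. The main theorem of Pickrell's paper [Pi3] evaluates the integral of $a_\phi^{-i\lambda}$ over a component, against the invariant measure, as
$$c_{\mathbf w}\prod^{\mathbf w}\frac1{\langle\delta-i\lambda,\alpha\rangle}.\tag{0.2}$$
The product has one factor for each set $\{\alpha,\Theta\alpha\}$ of positive roots, except that $\alpha$ is omitted when $Ad(\mathbf w)\Theta$ is the identity on $\mathfrak g_\alpha$. In the group case this is Harish-Chandra's $\mathbf c$-function.

The same question can be asked for loops. The formal completion of the loop group of $G$ is
$$\mathbf LG=G(\mathbb C((z^{-1})))\times_{G(\mathbb C[z,z^{-1}])}G(\mathbb C((z))).$$
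The formal completion $\mathcal X$ of the loop space of $U/K$ is the identity component of $\{x\in\mathbf LG:x=x^{*\Theta}\}$. It carries a probability measure invariant under polynomial loops in $U$ ([Pi2], Theorem (0.13)). A generic point again factors as in (0.1), with $l$ now a formal power series, and the components $\Sigma_{\mathbf w}$ have the same labels. We prove that for **every** invariant probability measure $\mu$ on $\mathcal X$,
$$\int_{\Sigma_{\mathbf w}}a_\phi^{-i\lambda}\,d\mu=\frac1{\mathcal Z}\prod^{\mathbf w}\frac1{\sin2\pi\langle\delta-i\lambda,\alpha\rangle},\qquad \mathcal Z=\sum_{\mathbf w}\prod^{\mathbf w}\frac1{\sin2\pi\langle\delta,\alpha\rangle}.\tag{0.3}$$
There is no restriction on $U$, and $\Theta$ may be inner or outer. For $S^2$, (0.3) says that the first diagonal entry has the standard Cauchy distribution. In the group case, with $g=lmau$, it reads
$$\int a^{-i\lambda}\,d\mu=\prod_{\alpha>0}\frac{\sin\pi\langle2\delta,\alpha\rangle}{\sin\pi\langle2\delta-i\lambda,\alpha\rangle}.\tag{0.4}$$

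Pickrell conjectured such extensions of (0.2) in [Pi1] and in §7 of [Pi2], and he refers to them in [Pi3]. They are still stated as conjectures in [Pi4] and [Pi5]. His proof of (0.2) is by Duistermaat-Heckman localization, which is only heuristic for loops. He also conjectured that $\mu$ is unique. We prove uniqueness in the group case, as a consequence of (0.4). We do not settle uniqueness for the other symmetric spaces, and we do not treat the deformations of $\mu$ to nonzero level.

The closest recent work known to me is that of Baverez [B]. He constructs and characterizes measures for a single Riemann-Hilbert factor at strictly positive level. This excludes the invariant case and does not involve the diagonal.

In §1 we describe the orbits of the lower Borel subgroup on $\mathcal X$, adapting §1 of [Pi3] and the usual rank one analysis of orbits on symmetric varieties ([RS]). In §2 we restrict $\mu$ to each orbit, by an argument of Kac-Rice type, and obtain a Laplace transform for each. Neighboring transforms are related by identities modelled on the Gindikin-Karpelevich reduction and on Harish-Chandra's matching conditions.

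In §3 we prove (0.3). The identities show that the ratio of the two sides of (0.3) is entire and periodic. Positivity on orbits of large codimension bounds the growth of this ratio, and an induction through Cayley transforms shows that it is constant. We also correct the value of $c_{\mathbf w}$ given in the arXiv version of [Pi3]. The appendix contains the uniqueness theorem.

**Notation.** We identify $\mathfrak h$ with $\mathfrak h^*$ by the Killing form $\langle\cdot,\cdot\rangle$, and $\delta$ is half the sum of the positive roots of $\mathfrak g$. We write $H=TA$, with $T=H\cap U$ and $A=\exp\mathfrak h_{\mathbb R}$, and $T_0=\exp\mathfrak t_0$. The Dirac function is $\delta_0$. The sign $\doteq$ means equality up to a positive constant factor.

## §1. Loop Spaces and Triangular Decomposition.

Put $\mathcal G=G(\mathbb C[z,z^{-1}])$ and $\hat{\mathcal G}=G(\mathbb C((z^{-1})))$, and let $\mathcal U\subset\mathcal G$ be the group of loops in $U$. Their Lie algebras are $L\mathfrak g$, $\hat{\mathfrak g}$ and $L\mathfrak u$. Put $g^*(z)=g(1/\bar z)^*$ and $g^\dagger=g^{*\Theta}$, and on $\mathbf LG$ put $[g_1,g_2]^\dagger=[g_2^\dagger,g_1^\dagger]$. The group $\hat{\mathcal G}$ acts on the fixed set of $\dagger$ by $g\cdot x=gxg^\dagger$. Let
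$$\mathbf N^-=\{g\in G(\mathbb C[[z^{-1}]]):g(\infty)\in N^-\},\qquad\mathbf N^+=(\mathbf N^-)^\dagger,\qquad\mathbf B=H\mathbf N^-.$$

Let $V=\mathfrak h_{\mathbb R}^*$. To the root space $\mathfrak g_\alpha z^n$ we attach the affine function
$$\beta(\nu)=\langle\nu,\alpha\rangle+n/2$$
on $V$, with gradient $\dot\beta=\alpha$. From now on "root" means such a function, unless we speak of roots of $\mathfrak g$. A root is positive when $\beta(\delta)>0$. Reflections in the roots generate the affine Weyl group $W$, and $C$ denotes the open alcove containing $\delta$. For a simple root $\tau$ put $\check\tau=2\tau/\langle\dot\tau,\dot\tau\rangle$. Because we use the Killing form, $\check\tau(\delta)=1$ for every simple root, including the affine ones. Hence
$$\delta-w\delta=\sum_{\beta>0>w^{-1}\beta}\dot\beta,\qquad w\in W.\tag{1.1}$$

Given a simple root $\tau$, let $i_\tau:SL_2(\mathbb C)\to\mathcal G$ be the root homomorphism. Put $U_\tau=i_\tau(SU(2))$ and $H_\tau=\exp(\ker\dot\tau)$. The reflection $s=s_\tau$ is represented by $\mathbf s=i_\tau\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The corresponding minimal parabolic subgroup containing $\mathbf B$ is $\mathbf P=L\ltimes\mathbf R$, with $L=H_\tau\,i_\tau(SL_2)$.

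We use three standard facts ([KP], [Kas], [Pi1]).

(i) $\mathbf LG$ is the disjoint union of the sets $\mathbf N^-\mathbf n\mathbf N^+$, $\mathbf n\in N_{\mathcal G}(H)$. On the top stratum $\mathbf N^-H\mathbf N^+$ the factorization $ldu$ is unique.

(ii) Take $d$ and the Taylor coefficients of $l$ and $u$ as coordinates on the top stratum. Its translates form an atlas in which the left and right actions are algebraic. For multipliers with poles of bounded order, each coordinate of a product depends on finitely many coordinates of the factors.

(iii) Two parabolic subgroups of $\mathcal G$ of finite type and opposite sign, both containing $H$, meet in a finite dimensional connected algebraic group, generated by $H$ and root subgroups.

**(1.2) Proposition.** *Each $\mathbf B$-orbit $Y$ in the fixed set of $\dagger$ contains an element $\mathbf w\in N_{\mathcal U}(T)$, unique up to the action of $T$. The automorphism $\theta=Ad(\mathbf w)\Theta$ is an involution. The stabilizer of $\mathbf w$ in $\hat{\mathcal G}$ is the fixed group in $\mathcal G$ of $\sigma(g)=\theta(g^{-*})$.*

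*Proof of (1.2).* If $x=l\mathbf nu$ is fixed, then $\mathbf n^\dagger=\mathbf n$ by (i). Acting by $(u^\dagger)^{-1}$, we may assume $x=l\mathbf n$. Then $l=\mathbf nl^\dagger\mathbf n^{-1}$ lies in the finite dimensional unipotent group $\mathbf N^-\cap\mathbf n\mathbf N^+\mathbf n^{-1}$. Its unique square root $r$ satisfies the same equation, so $x=r\cdot\mathbf n$.

Write $\mathbf n=a\mathbf w$ with $a\in A$ and $\mathbf w$ unitary. Then $\mathbf w\mathbf w^\Theta=1$, $\theta(a)=a$, and $\mathbf n=a^{1/2}\cdot\mathbf w$. The remaining claims follow from (i) and the formula $g\cdot\mathbf w=g\theta(g^*)\mathbf w$, since $g\cdot\mathbf w=\mathbf w$ in $\mathbf LG$ forces $g\in\mathcal G$. ∎

The involution $\theta$ acts on $V$ by an affine isometry, with fixed subspace $V^\theta$. A root $\beta$ is *imaginary* for $Y$ if $\theta\beta=\beta$, *real* if $\theta\beta=-\beta$, and *complex* otherwise. An imaginary root is *compact* or *noncompact* according as $\theta=1$ or $-1$ on its root space. Since $\theta$ is a $\mathbb C[z,z^{-1}]$-linear involution, $\beta$ is imaginary exactly when the linear part of $\theta$ fixes $\dot\beta$, and compactness depends only on $\pm\dot\beta$.

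Let $\ell(Y)$ be the number of $\beta>0$ with $\theta\beta<0$. The action of $N_{\mathcal U}(T)$ on the elements $\mathbf w$ induces an action $Y\mapsto wY$ of $W$, which conjugates $\theta$.

**(1.3) Proposition.** *Let $\tau$ be simple, with $\theta\tau>0$, and let $Z=\mathbf P\cdot\mathbf w$.*

*(a) If $\tau$ is complex, then $Z$ fibers over $\mathbf P/\mathbf B'\simeq\mathbb{CP}^1$, where $\mathbf B'=\mathbf s\mathbf B\mathbf s^{-1}$, with fiber $F=\mathbf B'\cdot\mathbf w=\mathbf RH\cdot\mathbf w$. Moreover $Z=Y\sqcup sY$ and $\ell(sY)=\ell(Y)+2$.*

*(b) If $\tau$ is imaginary, put $J=1$ in the compact case and $J=diag(1,-1)$ in the noncompact case. For $x=rh\,i_\tau(g)\cdot\mathbf w\in Z$, with $r\in\mathbf R$ and $h\in H_\tau$, the Hermitian matrix $B=gJg^*$ is determined by $x$ up to sign.*

*In the compact case $Z=Y=sY$. In the noncompact case the conditions $B_{11}>0$, $B_{11}<0$ and $B_{11}=0$ describe $Y$, $sY$ and a further orbit $Y^\tau$; if the sign of $B$ is ambiguous, then $Y=sY$. The involution of $Y^\tau$ acts on $V$ as $s\theta$, and $\ell(Y^\tau)=\ell(Y)+1$.*

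*(c) Every orbit whose involution makes $\tau$ negative is an $sY$ as in (a) or a $Y^\tau$ as in (b).*

*Proof of (1.3).* The stabilizer of $\mathbf w$ in $\mathbf P$ is the fixed group of $\sigma$ in $\mathcal P\cap\sigma\mathcal P$, where $\mathcal P=\mathbf P\cap\mathcal G$. Note that $\sigma$ sends the root $\beta$ to $-\theta\beta$.

In case (a), $\tau$ is a root of this intersection and $-\tau$ is not. By (iii) the intersection lies in $\mathbf B'$, which gives the fibration. For $y$ in the root space of $\tau$, the element $\exp(y+\sigma y)$ fixes $\mathbf w$ and lies in $\mathbf R\exp y$. Hence $F=\mathbf RH\cdot\mathbf w$. The two $\mathbf B$-orbits in $\mathbb{CP}^1$ now give $Y$ and $sY$.

In case (b), the intersection is the semidirect product of $L$ and a subgroup of $\mathbf R$, both $\sigma$-stable. If $h\,i_\tau(g)$ is fixed by $\sigma$, then $gJg^*=\pm J$. So $B$ is defined up to sign. The orbits of the lower triangular group on the matrices $gJg^*$ are distinguished by the sign of $B_{11}$. In the noncompact case there is $\mathbf c\in U_\tau$ with $\mathbf c\cdot\mathbf w=\mathbf s\mathbf w$, and this point represents $Y^\tau$.

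For (c), apply $s$ if $\tau$ is complex. If $\tau$ is real, conjugate by an element of $U_\tau$ so that the involution acts on $SU(2)$ as $Ad\,diag(1,-1)$. The new involution preserves $H$, and $\tau$ is noncompact for it. ∎

In (1.3) every $U_\tau$-orbit in $Z$ meets $Y$ in a nonempty open set. By induction on $\ell$, a countable subset of $\mathcal U$ suffices to move every point into the top stratum, where $\ell=0$ and the $\mathbf B$-orbits are open. So the $\hat{\mathcal G}$-orbits are open, $\mathcal X=\hat{\mathcal G}\cdot1$, and $\mathcal X$ is covered by countably many translates of its top stratum $\mathcal X^\circ=\{l\,d\,l^\dagger\}$. We call a function *smooth* if, locally in these charts, it is a smooth function of finitely many coordinates.

If $\mathbf w\in T\cap\mathcal X$, then $\mathbf w=gg^\dagger$ with $g\in\mathcal G$, and setting $z=1$ we may take $g\in G$. The open orbits $\Sigma_{\mathbf w}$ in $\mathcal X$ therefore have the same labels as in finite dimensions. By Proposition (1.23) of [Pi3], these labels are the $\phi(\mathbf w_1K)$ with $\mathbf w_1\in N_U(T_0)$. Hence the centralizer $W^\Theta$ of $\Theta$ in $W$ permutes the open orbits transitively.

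**(1.4) Lemma.** *Let $Z\subset\mathcal X$ be an orbit of $\mathbf Q=\mathbf B$ or $\mathbf P$. Locally $Z$ is the zero set of a smooth map $f$ to some $\mathbb R^n$, whose derivative is already surjective along $L\mathfrak u$. The normal space to $Y$ at $\mathbf w$ is a real form of*
$$L\mathfrak g/(\mathfrak b+\sigma\mathfrak b)\simeq\bigoplus_{\beta>0>\theta\beta}(L\mathfrak g)_\beta,$$
*where $\mathfrak b=Lie(\mathbf B\cap\mathcal G)$. In (1.3) this is also the normal space to $Z$.*

*Proof of (1.4).* In a chart $g\cdot\mathcal X^\circ$, divide by a normal subgroup $\mathbf N'$ of $\mathbf Q$ which contains a congruence subgroup and lies in $g\mathbf N^-g^{-1}$. The quotient is a finite dimensional manifold, and $\hat{\mathfrak g}$ maps onto its tangent spaces. The algebraic group $\mathbf Q/\mathbf N'$ acts on it locally, by rational maps. The image of $Z$ is semialgebraic and locally homogeneous, hence a submanifold. This gives $f$. Surjectivity along $L\mathfrak u$ follows from $\hat{\mathfrak g}=L\mathfrak u+Lie\,\mathbf B$.

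The normal space to $Y$ at $\mathbf w$ is $L\mathfrak g/(\mathfrak b+L\mathfrak g^\sigma)$. The map $y\mapsto y-\sigma y$ identifies it with the $-1$ eigenspace of $\sigma$ on $L\mathfrak g/(\mathfrak b+\sigma\mathfrak b)$. If $\theta\tau>0$, the root space of $\tau$ lies in $\sigma\mathfrak b$, so replacing $\mathbf B$ by $\mathbf P$ changes nothing. ∎

By (1.1), $a\in A$ acts on $L\mathfrak g/(\mathfrak b+\sigma\mathfrak b)$ with determinant $a^{\delta-\theta\delta}$.

Next we attach an entire function to $Y$. The derivation $\partial_\nu=\frac12z\frac d{dz}+ad\,\nu$ has eigenvalue $\beta(\nu)$ on the root space of $\beta$, and it commutes with $\theta$ when $\nu\in V^\theta$. Consider its eigenvalues, as affine functions on $V^\theta$, on the space
$$\{y\in\mathfrak n^++z\mathfrak g[z]:\theta y=-y\}.\tag{1.5}$$
Apart from positive constants, there is one eigenvalue $\beta$ for each set $\{\beta,\theta\beta\}$ of positive roots which are not compact.

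Let $\Omega_Y\subset V^\theta$ be the open convex set on which all these eigenvalues are positive. It contains $\frac12(\nu+\theta\nu)$ for every $\nu\in C$. Choose $\nu_0\in\Omega_Y$ and form the product over the eigenvalues,
$$P_Y(\nu)=\lim_{N\to\infty}\prod_{\beta(\nu_0)\le N}\frac{\beta(\nu)}{\beta(\nu_0)}.$$
For large $n$ the functions $\pm\langle\nu,\alpha\rangle+n/2$ occur together. So by Euler's product for the sine, $P_Y$ is entire, and changing $\nu_0$ multiplies it by a positive constant. For an open orbit we normalize it as
$$P_Y(\nu)=\prod^{\mathbf w}\sin2\pi\langle\nu,\alpha\rangle.\tag{1.6}$$

Given a simple root $\tau$, define $Q_Y$ and $\Omega'_Y\supset\Omega_Y$ in the same way, after removing the root space of $\tau$ from $\mathfrak n^++z\mathfrak g[z]$ in (1.5).

**(1.7) Lemma.** *(a) If $\theta\tau>0$ and $\tau$ is not compact, then $P_Y\doteq\tau Q_Y$. Otherwise $P_Y\doteq Q_Y$ and $\Omega_Y=\Omega'_Y$.*

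*(b) $Q_{sY}(s\nu)\doteq Q_Y(\nu)$, and $\Omega'_{sY}=s\Omega'_Y$.*

*(c) If $\tau$ is noncompact, then $P_{Y^\tau}\doteq Q_Y|_{\tau=0}$, and $\Omega_{Y^\tau}=\Omega'_Y\cap\{\tau=0\}$.*

*Proof of (1.7).* The only eigenvector which can be lost is $e_\tau-\theta e_\tau$, where $e_\tau$ is a root vector. This gives (a). The subalgebra which remains after the removal is normalized by $L$. For (b), apply $Ad(\mathbf s)$, which carries $\partial_\nu$ to $\partial_{s\nu}$. For (c), apply $Ad(\mathbf c)$, which commutes with $\partial_\nu$ when $\tau(\nu)=0$. ∎

## §2. Integrals over the Strata.

Fix a $\mathcal U$-invariant Borel probability measure $\mu$ on $\mathcal X$.

Let $Z$ be as in (1.4). A *delta density* on $Z$ is given locally by an expression $\xi=\psi\,\delta_0(f)$, with $\psi\ge0$ a Borel function on $Z$. A change of defining map obeys the rule $\delta_0(f')=|\det(df'/df)|^{-1}\delta_0(f)$. Delta densities can be pulled back. If $g$ preserves $Z$ and fixes $x$, then $(\xi\circ g)(x)$ equals $\xi(x)$ divided by the absolute determinant of $g$ on the normal space.

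**(2.1) Lemma.** *(a) There is an integral $\int\xi\,d\mu\in[0,\infty]$ such that, locally, $\psi\mapsto\int\psi\,\delta_0(f)\,d\mu$ is a finite measure on $Z$. If $\psi$ is bounded and continuous on $\mathcal X$, with small support, this integral is the value at $0$ of a continuous density for $f_*(\psi\mu)$. In particular $\mu(\mathcal X^\circ)=1$.*

*(b) Let $Z$ be as in (1.3), and let $\xi$ be a delta density on a $\mathbf B$-orbit in $Z$. Then $\bar\xi=\int_{U_\tau}\xi\circ k\,dk$ is a delta density on $Z$, and $\int\xi\,d\mu=\int\bar\xi\,d\mu$.*

*Proof of (2.1).* The Lie algebras of the $U_\tau$ generate $L\mathfrak u$, so their $\mathcal U$-conjugates span it. Given $x_0\in Z$, by (1.4) we can choose $y_1,\dots,y_n$ in such conjugates so that, with $\gamma(t)=\prod\exp(t_jy_j)\in\mathcal U$, the map
$$\Phi_x(t)=f(\gamma(t)\cdot x)$$
has invertible derivative at $t=0$ when $x=x_0$. It depends on finitely many coordinates of $x$. Hence for $x$ in a neighborhood $O$ of $x_0$, $\Phi_x$ is a diffeomorphism of a fixed ball $I$ onto a set containing a fixed ball $I'$ about $0$, with Jacobian bounded below.

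Let $\chi$ be a continuous probability density supported close to $0$ in $I$. Let $\psi$ be supported so close to $x_0$ that $\chi(t)\psi(\gamma(t)\cdot x)$ vanishes for $x\notin O$. The measure $\mu$ is the average of its translates by $\gamma(t)$, weighted by $\chi$. So on $I'$ the measure $f_*(\psi\mu)$ has the density
$$p_\psi(y)=\int_O\left.\frac{\chi(t)\,\psi(\gamma(t)\cdot x)}{|\det d\Phi_x(t)|}\right|_{t=\Phi_x^{-1}(y)}d\mu(x).$$
This is continuous by dominated convergence, and $\psi\mapsto p_\psi(0)$ is a finite measure carried by $Z$. Being the value of a continuous density, it does not depend on $\gamma$ or $\chi$. If $f$ is replaced by $f'$, the point $\Phi_x^{-1}(0)$ is unchanged and the Jacobian is multiplied by $\det(df'/df)$. So the local measures patch together, which proves (a).

By this characterization, the integral on $Z$ is $U_\tau$-invariant. For delta densities on $Z$, or on an open subset of $Z$, (b) is then Tonelli's theorem.

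Now let $\xi$ live on the closed $\mathbf B$-orbit in $Z$. The $U_\tau$-orbits are transverse to it within $Z$, since $Lie\,\mathbf P=Lie\,\mathbf B+Lie\,U_\tau$. So $\bar\xi$ is defined. Both sides of (b) are measures in $\psi$, so it suffices to treat $\xi=\psi\,\delta_0(f)\delta_0(f')$, where $f$ defines $Z$ and $\psi$ is bounded and continuous with small support.

Replace $\delta_0(f')$ by an approximate identity, obtaining $\xi_\epsilon$ on $Z$. Applying (a) to the pair $(f,f')$ gives $\int\xi_\epsilon\,d\mu\to\int\xi\,d\mu$. Let $\eta$ be a positive, continuous, $U_\tau$-invariant delta density on $Z$. By transversality, $\bar\xi_\epsilon/\eta\to\bar\xi/\eta$ boundedly. These functions are supported in $U_\tau\cdot\operatorname{supp}\psi$. This set has finite measure for $\eta\,d\mu$, because it is covered by finitely many $U_\tau$-translates of a small neighborhood. Dominated convergence gives (b). ∎

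For $b\in\mathbf B$, let $a(b)$ denote its component in $A$. Given an orbit $Y$ and $\nu\in V^\theta$, there is a delta density $\xi_{Y,\nu}$ on $Y$ with
$$\xi_{Y,\nu}\circ b=a(b)^{2(\nu-\delta)}\xi_{Y,\nu},\qquad b\in\mathbf B.\tag{2.2}$$
Indeed, if $b$ fixes $\mathbf w$, then $\theta$ inverts $a(b)$, so that $a(b)^{2(\nu-\delta)}=a(b)^{\theta\delta-\delta}$. By (1.4) this is the inverse absolute determinant on the normal space, as required. We give $\xi_{Y,\nu}$ a positive value at $\mathbf w$ which is independent of $\nu$, and equal to $1$ if $Y$ is open. Put
$$D_Y(\nu)=\int\xi_{Y,\nu}\,d\mu.$$
For an open orbit, $D_Y(\nu)=\int_Ya_\phi^{\nu-\delta}\,d\mu$.

By a *Laplace transform* we always mean that of a positive measure, viewed as a function with values in $[0,\infty]$. Since $\xi_{Y,\nu}$ depends exponentially on $\nu$, each $D_Y$ is a Laplace transform.

**(2.3) Proposition.** *Let $\tau$ be simple, with $\theta\tau>0$. For $\nu\in V^\theta$ put $q=\check\tau(\nu)$.*

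*(a) If $\tau$ is complex, then $D_{sY}(s\nu)\doteq qD_Y(\nu)$ for $q>0$.*

*(b) If $\tau$ is compact, then $D_Y(s\nu)=D_Y(\nu)$.*

*(c) If $\tau$ is noncompact, there is a Laplace transform $M$ on $V^\theta$ such that*
$$M(\nu)=qD_Y(\nu)\quad\text{and}\quad M(s\nu)\doteq qD_{sY}(\nu)\qquad\text{for }q>0,$$
*and $M(\nu)\doteq D_{Y^\tau}(\nu)$ for $q=0$. If $Y$ is open, the second relation is an equality.*

*Proof of (2.3).* Consider (a). The restriction of $\xi_{Y,\nu}$ to $F$ satisfies (2.2) for all $b\in\mathbf B'$. This is because $\mathbf RH$ is transitive on $F$, and the additional elements $\exp(y+\sigma y)$ of the stabilizer act unipotently on the normal space.

Let $\psi$ be a function, or a delta density, on $\mathbb C^2\setminus0$, with $\psi(cv)=|c|^{2q-2}\psi(v)$. Since $\check\tau(\delta)=1$, the formula
$$(\Xi(\psi)\circ i_\tau(g))|_F=\psi(ge_1)\,\xi_{Y,\nu}|_F,\qquad g\in SL_2(\mathbb C),$$
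consistently defines a delta density $\Xi(\psi)$. The map $\Xi$ is $SL_2$-equivariant, and $\Xi(\psi)$ satisfies (2.2) for $b\in\mathbf RH_\tau$. Comparing characters of the lower triangular group, we find
$$\Xi(|v_1|^{2q-2})=\xi_{Y,\nu},\qquad\Xi(|v_2|^{2q}\delta_0(v_1))\doteq\xi_{sY,s\nu}.$$
For $v$ uniform on the unit sphere, $v_1$ is uniform on the unit disk. So the $SU(2)$-averages of the two arguments are $q^{-1}|v|^{2q-2}$ and $\pi^{-1}|v|^{2q-2}$. Now apply (2.1b).

Next let $\tau$ be imaginary. The vector $\kappa=2(\nu-\delta)-(q-1)\dot\tau$ is orthogonal to $\dot\tau$, and is unchanged by $\nu\mapsto s\nu$. So $a^\kappa$ extends to a positive character of $\mathbf P$. The linear part of $\theta$ fixes $\kappa+\delta-\theta\delta$, so $\sigma$ inverts the corresponding positive character of $L$. Hence on the stabilizer of $\mathbf w$, the character $a^\kappa$ is the inverse absolute determinant on the normal space.

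There is therefore a delta density $\eta_\kappa$ on $Z$ which transforms under $\mathbf P$ by this character and equals $\xi_{Y,\nu}$ at $\mathbf w$. It is $U_\tau$-invariant. Since $B_{11}(b\cdot x)=a(b)^{\dot\tau}B_{11}(x)$, we have $\xi_{Y,\nu}=(B_{11})_+^{q-1}\eta_\kappa$. In the noncompact case we also have
$$\xi_{sY,\nu}\doteq(-B_{11})_+^{q-1}\eta_\kappa,\qquad\text{and}\qquad\xi_{Y^\tau,\nu}\doteq\delta_0(B_{11})\,\eta_\kappa\quad(q=0).$$
The first of these is an equality for open $Y$. If the sign of $B$ is ambiguous, every expression in $B$ is to be summed over both signs.

Along a $U_\tau$-orbit, $B_{11}$ is uniformly distributed between the eigenvalues of $B$. In the compact case these are $e^{\pm t}$, and (2.1b) gives
$$D_Y(\nu)=\int\frac{\sinh qt}{q\sinh t}\,\eta_\kappa\,d\mu,$$
which is even in $q$. In the noncompact case they are $e^t$ and $-e^{-t}$, and (2.1b) gives all three relations in (c), with
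$$M(\nu)=\int\frac{e^{qt}}{2\cosh t}\,\eta_\kappa\,d\mu.\qquad∎$$

## §3. Diagonal Distribution.

**(3.1) Theorem.** *Let $\mu$ be a $\mathcal U$-invariant Borel probability measure on $\mathcal X$. Suppose that $\nu\in V^\Theta_{\mathbb C}$ satisfies $0<\operatorname{Re}\langle\nu,\alpha\rangle<\frac12$ for each $\alpha$ occurring in $\prod^{\mathbf w}$. Then*
$$\int_{\Sigma_{\mathbf w}}a_\phi^{\nu-\delta}\,d\mu=\frac1{\mathcal Z}\prod^{\mathbf w}\frac1{\sin2\pi\langle\nu,\alpha\rangle},$$
*with $\mathcal Z$ as in (0.3), and the integral converges absolutely.*

Formula (0.3) is the case $\nu=\delta-i\lambda$, with $\lambda\in V^\Theta=(i\mathfrak t_0)^*$.

We will show that $D_YP_Y$ is constant for every orbit $Y$, open or not. This takes four lemmas, and the following classical facts.

A Laplace transform $M$ is finite on a convex set. It is holomorphic on the tube over the interior of this set, where
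$$|M(\nu+i\lambda)|\le M(\nu).\tag{3.2}$$
If $M$ is finite on an open part of an open convex set, and continues analytically to the whole set, then it is finite on the whole set (Landau's theorem, [W], chapter II, §5, applied along lines). A holomorphic function on a tube with connected open base extends to the tube over the convex hull (Bochner's theorem, [Ho], Theorem 2.5.10).

Call a function on $V^\theta_{\mathbb C}$ *periodic* if it is invariant under those translations in $W$ which preserve $V^\theta$. These translations act cocompactly on $V^\theta$.

**(3.3) Lemma.** *If $Y$ is open, then $D_Y$ is finite near $\delta$, and $D_YP_Y$ continues to an entire periodic function $E_Y$ on $V^\Theta_{\mathbb C}$. Moreover $E_{wY}(w\nu)=E_Y(\nu)$ for $w\in W^\Theta$.*

*Proof of (3.3).* The alcoves which meet $V^\Theta$ are the $wC$ with $w\in W^\Theta$. Let $\tau$ be simple, and put $\tau'=\Theta\tau$ and $s'=s_{\tau'}$. The longest element $v$ of the group generated by $s$ and $s'$ acts on $V^\Theta$ as the reflection in the wall $\tau=0$. These elements $v$ generate $W^\Theta$. Let $e$ be the order of vanishing of $P_Y$ on this wall. We claim that there is a Laplace transform $M$ on $V^\Theta$ with
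$$M(\nu)=\tau(\nu)^eD_Y(\nu),\qquad M(v\nu)=\tau(\nu)^eD_{vY}(\nu)\qquad\text{for }\tau(\nu)>0.\tag{3.4}$$

If $\tau'=\tau$, this is (2.3b) with $e=0$, or (2.3c) with $e=1$.

Otherwise $\tau$ and $\tau'$ span a system of type $A_1\times A_1$ or $A_2$. The fixed group of $\theta$ in the corresponding $SU(2)\times SU(2)$ or $SU(3)$ contains a representative of $v$. So $vY=Y$.

In type $A_1\times A_1$ we have $e=1$ and $sY=s'Y$. Take $M(\nu)\doteq D_{sY}(s\nu)$, and apply (2.3a) to both $\tau$ and $\tau'$.

In type $A_2$ the root $\tau+\tau'$ is noncompact for $Y$, because $\theta$ negates $[e_\tau,\theta e_\tau]$. So $e=2$, the root $\tau'$ is noncompact for $sY$, and $s'sY=sY$. Take $M(\nu)\doteq M'(s\nu)$, where $M'$ is given by (2.3c) for $sY$ and $\tau'$, and apply (2.3a) to $\tau$.

In both types we obtain the first equation of (3.4), together with $M(v\nu)=cM(\nu)$ for $\tau(\nu)>0$ and some $c>0$. As $D_Y(\delta)\le1$, the function $M$ is finite and continuous on the segment $[\delta,v\delta]$. Passing to the midpoint gives $c=1$, unless $M=0$. This proves (3.4).

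In all cases $M$ is finite on $[\delta,v\delta]$. So $D_Y$ is finite at $\delta-\epsilon(\dot\tau+\dot\tau')$ for small $\epsilon>0$. The gradients of the simple roots span $V$ and satisfy a linear relation with positive coefficients. By convexity $D_Y$ is finite near $\delta$, for every open $Y$. Consequently $M$ is finite near $[\delta,v\delta]$.

The function $P_Y/\tau^e$ is entire and positive on this segment. Also
$$(P_Y/\tau^e)(v\nu)=(P_{vY}/\tau^e)(\nu),$$
since by (1.6) the two sides have the same absolute value. Thus $MP_Y/\tau^e$ equals $D_YP_Y$ on one side of the wall, and $(D_{vY}P_{vY})\circ v$ on the other.

It follows that the prescriptions $E_Y(w\nu)=(D_{w^{-1}Y}P_{w^{-1}Y})(\nu)$, for $w\in W^\Theta$ and $\operatorname{Re}\nu\in C$, fit together. They define a holomorphic function on the tube over a thin neighborhood of the graph formed by all the segments $w[\delta,v\delta]$. This graph is connected and its convex hull is $V^\Theta$. By Bochner's theorem $E_Y$ is entire.

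The equivariance holds by construction. A translation in $W^\Theta$ is represented by a homomorphism $S^1\to T_0$, which fixes $\mathbf w$. So $E_Y$ is periodic. ∎

**(3.5) Lemma.** *For every orbit $Y$, $D_Y$ is finite on $\Omega_Y$, and $D_YP_Y$ continues from there to an entire periodic function $E_Y$. We have $E_{wY}(w\nu)\doteq E_Y(\nu)$ for all $w\in W$. If $\tau$ is simple and noncompact for $Y$, then $E_{Y^\tau}\doteq E_Y|_{\tau=0}$.*

*Proof of (3.5).* For open orbits the first sentence follows from (3.3) and Landau's theorem. Suppose that it holds for $Y$, and let $\tau$ be simple with $\theta\tau>0$.

If $\tau$ is complex, (2.3a) and (1.7) give $(D_{sY}P_{sY})(s\nu)\doteq E_Y(\nu)$ on $\Omega_Y$. By Landau's theorem the first sentence holds for $sY$, with $E_{sY}(s\nu)\doteq E_Y(\nu)$.

If $\tau$ is noncompact, then $M\doteq E_Y/Q_Y$ on $\Omega_Y$, and so on all of $\Omega'_Y$ by Landau's theorem. Restricting to $\tau=0$, and using (2.3c) and (1.7c), we get the first sentence for $Y^\tau$, with $E_{Y^\tau}\doteq E_Y|_{\tau=0}$.

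By (1.3c) and induction on $\ell$, the first and last sentences hold for all orbits. It remains to check $E_{sY}(s\nu)\doteq E_Y(\nu)$ for each simple $\tau$. The complex case has been done, and the compact case is (2.3b) with (1.7b). In the noncompact case, evaluate $M\doteq E_Y/Q_Y$ on $s\Omega_{sY}\subset\Omega'_Y$, and use (2.3c) and (1.7b). In the real case $sY=Y$ by (1.3), and $s$ is the identity on $V^\theta$. ∎

Let $S_Y(\nu)=\prod\sin2\pi\langle\nu,\alpha\rangle$, where the product is over the positive roots $\alpha$ of $\mathfrak g$ which are imaginary and noncompact for $Y$. The next lemma is where the orbits of large codimension enter. They remove the complex roots from the bound for $E_Y$.

**(3.6) Lemma.** *Let $\nu_1$ lie in an open alcove, and put $\nu_0=\frac12(\nu_1+\theta\nu_1)$. For real $\lambda$ parallel to $V^\theta$,*
$$|E_Y(\nu_0+i\lambda)|\le E_Y(\nu_0)\left|\frac{S_Y(\nu_0+i\lambda)}{S_Y(\nu_0)}\right|.$$
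*If $\nu_1=\delta$ and some simple root $\tau$ is noncompact for $Y$, the right side can be multiplied by $|\tau(\nu_0)/\tau(\nu_0+i\lambda)|$.*

*Proof of (3.6).* Choose a translation vector $\zeta$ of $W$ which is negated by the linear part of $\theta$, and is orthogonal to $\dot\beta$ only for imaginary $\beta$. For $k\in\mathbb N$, let $w_k\in W$ carry $\nu_1+k\zeta$ into $C$. The projection of $\nu_1+k\zeta$ to $V^\theta$ is $\nu_0$, so $w_k\nu_0\in\Omega_{w_kY}$. Applying (3.2) to $D_{w_kY}$, and using (3.5), we obtain
$$|E_Y(\nu_0+i\lambda)|\le E_Y(\nu_0)\prod\left(1+\frac{\langle\lambda,\dot\beta\rangle^2}{\beta(\nu_0)^2}\right)^{1/2}.\tag{3.7}$$
The product is over the sets $\{\beta,\theta\beta\}$ of roots which are not compact and are both positive at $\nu_1+k\zeta$.

Let $k\to\infty$. If $\beta$ is not imaginary, the values of $\beta$ and $\theta\beta$ at $\nu_1+k\zeta$ tend to opposite infinities, so this factor eventually disappears. All the factors belong to the convergent product over the roots with $\beta(\nu_0)>0$. By dominated convergence, only the noncompact imaginary roots with $\beta(\nu_0)>0$ survive in the limit. By Euler's formula their product is $|S_Y(\nu_0+i\lambda)/S_Y(\nu_0)|$.

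In the situation of the last sentence, $w_k$ is a translation fixing $\tau$. So $\tau$ is simple and noncompact for $w_kY$, and we can apply (3.2) to the function $M$ of (2.3c) instead. This removes the factor belonging to $\tau$ from (3.7). ∎

**(3.8) Lemma.** *Every $E_Y$ is constant.*

*Proof of (3.8).* We use induction on $\dim V^\theta$, and drop the subscript $Y$. Put $h(\lambda)=2\pi\sum|\langle\lambda,\alpha\rangle|$, summed over the factors of $S$. For almost every $\nu_0\in V^\theta$, (3.6) and periodicity give
$$\log|E(\nu_0+i\lambda)|\le\text{const}+h(\lambda)-\log|S(\nu_0)|.$$
The last term is periodic and locally integrable, and $\log|E|$ is subharmonic. Averaging over unit balls, we get
$$|E(\nu)|\le\text{const}\cdot e^{h(\operatorname{Im}\nu)}.\tag{3.9}$$
If $S$ is the empty product, $E$ is bounded and hence constant.

Otherwise let $\beta$ be a noncompact root, and choose $w\in W$ with $w\beta$ simple. By (3.5), the restriction of $E$ to $\{\beta=0\}$ is a multiple of $E_{(wY)^{w\beta}}\circ w$, which is constant by induction. Replacing $Y$ by $wY$, we may also assume that some simple root $\tau$ is noncompact. Then (3.6) gives, for $\nu_0=\frac12(\delta+\theta\delta)$,
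$$(E/S)(\nu_0+i\lambda)\to0\qquad\text{as }|\langle\lambda,\dot\tau\rangle|\to\infty.\tag{3.10}$$

Suppose that $S$ has a single factor $\sin2\pi u$, with $u=\langle\nu,\alpha\rangle$. By (3.9), $E$ depends only on $u$. It has period $1$ in $u$, because translation by $\alpha/\langle\alpha,\alpha\rangle$ lies in $W$. So (3.9) gives $E=c+c_+e^{2\pi iu}+c_-e^{-2\pi iu}$, and (3.10) gives $c_\pm=0$.

Suppose that $S$ has several factors. Its zero set is then a connected union of hyperplanes, on which $E$ takes a single value $c$. As $S$ vanishes to first order on each hyperplane, $(E-c)/S$ is entire. The inequality $|\sin(x+iy)|\ge|\sin x|\cosh y$, together with (3.9), bounds this quotient by $\text{const}/|S(\operatorname{Re}\nu)|$. Averaging its logarithm as before shows that it is bounded, hence constant. By (3.10) the constant is zero. ∎

*Proof of (3.1).* By (3.5) and (3.8), $D_Y=E_Y/P_Y$ on the tube over $\Omega_Y$, with $E_Y$ constant. By (3.3) and the transitivity of $W^\Theta$, the constant is the same for all open orbits. The open orbits have total measure one, so evaluating at $\nu=\delta$ shows that the constant is $1/\mathcal Z$. ∎

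**Remark (3.11).** The arguments for (2.3) and (3.4) apply equally to constant loops, with the finite Weyl group. They show that the constant $c_{\mathbf w}$ in (0.2) does not depend on $\mathbf w$. Formula (2.3) in the arXiv version of [Pi3] instead gives all components the same mass, and this has to be corrected.

For example, on $\mathbb{CP}^2$ the components are distinguished by the signs of the leading minors $1-2|v_1|^2$ and $2|v_3|^2-1$ of $1-2vv^*$, where $|v|=1$. Their masses are $\frac14,\frac12,\frac14$, which are proportional to $\prod^{\mathbf w}\langle\delta,\alpha\rangle^{-1}$.

## Appendix. Uniqueness in the Group Case.

Now let $K$ be a simply connected compact group, let $G$ be its complexification, and let $\mathcal K$ be its polynomial loop group. We use the notation of §1 for $K$. The map $g\mapsto(g,g^*)$ identifies $\mathbf LG$ with the space $\mathcal X$ for $U=K\times K$, and invariance becomes biinvariance. Write $g=lmau$ on the top stratum.

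**(A.1) Theorem.** *There is exactly one $\mathcal K$-biinvariant Borel probability measure on $\mathbf LG$. With respect to it, $g$ is almost surely determined by $l$ and $m$.*

Existence is Pickrell's theorem ([Pi1], [Pi2]).

The left action alone is transverse to the Birkhoff strata. So the proofs of (2.1) and (2.3a) remain valid for measures which are only left invariant, provided $\tau$ belongs to the first factor of $K\times K$. In particular such measures live on the top stratum.

The first lemma is a level zero counterpart of the uniqueness statement in [B]. Its proof is modelled on the classical description of the invariant measure on a flag manifold as the hitting distribution of Brownian motion.

**(A.2) Lemma.** *All left invariant probability measures on $\mathbf LG$ have the same $l$-distribution.*

*Proof of (A.2).* Let $\pi$ be such a distribution. View $\mathbf N^-$ as the open cell of $\mathbf LG/H\mathbf N^+$. For $y\in L\mathfrak g$, let $X_y$ be the vector field of the flow $e^{-ty}$, and $J_y$ its $(1,0)$ part. Define $X_\delta$ and $J_\delta$ in the same way from $\partial_\delta$.

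Let $h$ run through an orthonormal basis of $\mathfrak h_{\mathbb R}$. Let $e$ run through an $L^2$-orthonormal basis of $\mathfrak n^-+z^{-1}\mathfrak g[z^{-1}]$ consisting of weight vectors. The polynomial functions on $\mathbf N^-$ form a lowest weight module of level zero for the affine algebra, and the Casimir operator
$$\sum_hJ_h^2-2J_\delta+2\sum_eJ_{e^*}J_e\tag{A.3}$$
commutes with the action ([Kac], Theorem 2.6).

This operator kills constants. By induction on the weight for $\partial_\delta$, it sends a homogeneous nonconstant polynomial to one of the same weight which is killed by all the $J_e$, that is, to zero. So (A.3) vanishes as a differential operator.

Let $N$ be the quotient of $\mathbf N^-$ by a congruence subgroup, and let $f\in C_c^\infty(N)$. We claim that $X_yf$ is $\pi$-integrable, with integral zero, for $y\in L\mathfrak k$. By linearity we may assume that $y$ lies in a conjugate of a root $\mathfrak{su}(2)$ and generates a circle group. By fact (ii) of §1, the orbits of this circle project to rational curves in $N$ of bounded degree. Such curves have bounded length inside the support of $f$. So the total variation of $f$ along an orbit is uniformly bounded, and averaging over the circle proves the claim.

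It follows that $\int(J_{e^*}-\bar J_e)f\,d\pi=0$ and $\int(J_h-\bar J_h)f\,d\pi=0$. Apply these identities with $J_ef$ and $J_hf$ in place of $f$; these functions again lie in $C_c^\infty(N)$. Using the vanishing of (A.3) and taking real parts, we obtain $\int\mathcal Af\,d\pi=0$, where
$$\mathcal A=\tfrac14\sum_h(X_h^2+X_{ih}^2)+\tfrac12\sum_e(X_e^2+X_{ie}^2)-X_\delta.$$

On $N$ these sums are finite. The operator $\mathcal A$ generates the nonexplosive diffusion $l_t=n_t\varphi_t(l_0)$, where $(n_t,\varphi_t)$ is an invariant diffusion on $N\rtimes(H\times\mathbb R)$, started at the identity. Here $\varphi_t=Ad(\exp b_t)\,e^{t\partial_\delta}$, with $b_t$ a Brownian motion in $\mathfrak h$.

Echeverría's theorem ([EK], chapter 4, Theorem 9.17) says that a probability measure which annihilates $\mathcal A(C_c^\infty)$ is stationary for this diffusion. The eigenvalues of $\partial_\delta$ on $Lie\,N$ are negative, so $\varphi_t(l_0)\to1$ almost surely. Thus the image of $\pi$ in $N$ is the limit of the law of $n_t$, which does not depend on $\pi$. ∎

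**(A.4) Lemma.** *For a biinvariant probability measure $\mu$, $a$ is almost surely a function of $l$.*

*Proof of (A.4).* By (3.1), $\log a$ is integrable. Put $R=\log a-\mathbb E(\log a\mid l)$. Left translation transforms $l$ by itself, and adds a function of $l$ to $\log a$. So $R$ is left invariant almost surely. Applying (A.2) to the measures $\psi(R)\mu$, with $\psi$ bounded and positive, shows that $R$ is independent of $l$.

The law $\mu_1$ of $g\exp(-R)$ is also left invariant. Let $D$ and $D_1$ be the integrals of $a^{2(\nu-\delta)}$ against $\mu$ and $\mu_1$, and put $\omega(\nu)=\mathbb E\,e^{2\langle\nu-\delta,R\rangle}$. Then $D=\omega D_1$.

Apply (2.3a) along a reduced word for $w\in W$. On $C$, the products of $D$ and of $D_1$ with $\prod_{\beta>0>w\beta}\beta$ agree with Laplace transforms $M_w$ and $M_{w,1}$. By uniqueness for Laplace transforms, $M_w=\omega M_{w,1}$ everywhere.

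By (3.1) and Landau's theorem, $M_w$ is a constant divided by the regularized product of the roots which are positive on both $C$ and $w^{-1}C$. This holds on the tube where all those roots have positive real part, and $M_w$ has no zeros there. As $w$ varies these tubes cover $V_{\mathbb C}$. So $\omega$ is entire and has no zeros.

Since $\log M_{w,1}$ is convex, the Hessian of $\log\omega$ is at most that of $\log M_w$. Fix $v\in V$, and let the alcove $w^{-1}C$ go to infinity along the ray $\delta+tv$. For $t\ge0$ we obtain
$$0\le\frac{d^2}{dt^2}\log\omega(\delta+tv)\le\sum_{\beta>0,\ \langle v,\dot\beta\rangle>0}\frac{\langle v,\dot\beta\rangle^2}{(\beta(\delta)+t\langle v,\dot\beta\rangle)^2}.$$
The right side is at most $\text{const}\cdot|v|^2$, and it tends to zero as $t\to\infty$. By the first fact and (3.2), the real part of the entire function $\log\omega$ is bounded above by a quadratic. So $\log\omega$ is a polynomial of degree at most two. By the second fact it is affine. Hence $R$ is constant. ∎

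*Proof of (A.1).* Let $\mu$ be biinvariant, and fix a simple root $\tau$. Write $g=r\,y\,r'$, with $r\in\mathbf R$, $r'\in\mathbf R^*$ and $y=h\,i_\tau(\gamma)\in L$. Put $p=\gamma\gamma^*$ and $\zeta=\gamma_{21}/\gamma_{11}$. Then
$$l=r\,i_\tau\begin{pmatrix}1&0\\\zeta&1\end{pmatrix},\qquad a^{-\dot\tau}=\begin{pmatrix}1&\bar\zeta\end{pmatrix}p^{-1}\begin{pmatrix}1\\\zeta\end{pmatrix}.$$
By right $U_\tau$-invariance, the conditional law of $\zeta$, given $r$ and $p$, is equivalent to Lebesgue measure. By (A.4), $r$ therefore determines the values of this Hermitian form for almost every $\zeta$. So $p$ is almost surely a function of $r$.

The entry $\gamma_{12}/\gamma_{11}$ is determined by $p$, $\zeta$ and $(ma)^{\dot\tau}$. Thus $(l,m)$ determines $ry$. Hence it determines the coset $gk\mathbf N^+$ for each $k\in U_\tau$.

Since $gk$ has the same law as $g$, we can iterate. So $(l,m)$ almost surely determines $gk\mathbf N^+$ for all $k$ in a countable group $\Gamma$, which we take to be generated by dense subgroups of the $U_\tau$ containing the elements $\mathbf s$.

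The intersection of the groups $k\mathbf N^+k^{-1}$, $k\in\Gamma$, is trivial. Indeed, conjugation by the translations in $W$ confines it to $\exp(z\mathfrak h[[z]])$, and conjugation by constants then leaves only the identity. So $g$ is almost surely a Borel function of $(l,m)$.

By (A.2) and right $T$-invariance, the law of $(l,m)$ is the same for all biinvariant measures. Given two such measures, apply the preceding conclusion to their average. They are carried by the same graph over $(l,m)$ and have the same marginal, so they are equal. ∎
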